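\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ang}{\measuredangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\operatorname{wt}}

\title{\bf Exponential growth forces rotation:\\
angular spectra along typical trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

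\begin{abstract}
The angular spectrum of Beyn and H\"uls records the mean rates at which a
linear nonautonomous system turns subspaces. For a general linear system,
growth puts no constraint on these rates. We show that it does for
variational equations of nonlinear systems. For any sequence of smooth local
diffeomorphisms in $\R^d$ with uniform bounds, and for Lebesgue almost every
bounded trajectory, every exponentially growing solution of the variational
equation turns at a positive mean rate. No invariant measure, hyperbolicity
or recurrence is assumed. For analytic and Gevrey maps we prove that a largest
Lyapunov exponent $\lambda>0$ forces a point of the angular spectrum of size
at least $\exp(-C/\lambda)$. A family of solenoids shows that this law is
optimal, up to the value of $C$, in every Gevrey class of order greater than
one.
\end{abstract}

\section{Introduction}\label{sec1}
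This paper relates the angular spectrum of a trajectory to its Lyapunov
exponents. The former measures how fast infinitesimal perturbations change
their direction, the latter how fast they change their length. We prove that
along almost all bounded trajectories of a smooth system exponential growth is
impossible without rotation. We also determine the least amount of rotation
that is compatible with a given largest Lyapunov exponent.

We study nonlinear difference equations in $\R^d$ and their variational
equations,
\begin{align}
 x_{n+1}&=F_n(x_n), & x_0&=x, \label{nonlin}\\
 v_{n+1}&=DF_n(x_n)v_n, & v_0&=v\neq0, \label{vari}
\end{align}
where $n\in\N_0$. The maps $F_n$ are smooth with uniformly invertible
Jacobians, and their dependence on $n$ is arbitrary. Growth and rotation of a
solution up to time $n$ are measured by
\begin{equation}\label{averages}
 \lambda_n(x,v)=\frac1n\log\frac{\|v_n\|}{\|v\|},\qquad
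 \alpha_n(x,v)=\frac1n\sum_{j=1}^n\ang(v_{j-1},v_j),
\end{equation}
where $\ang(v,w)\in[0,\frac\pi2]$ is the angle between the lines spanned by
$v$ and $w$.

The averages $\alpha_n$, and their analogues for subspaces of higher
dimension, were introduced by Beyn, Froyland and H\"uls \cite{BFH} and studied
further in \cite{BH2,BH3}. In \cite{BH4}, Beyn and H\"uls define the
\emph{outer angular spectrum} $\Sigma_1(x)$, the closure of the set of
accumulation points of $\alpha_n(x,v)$ for all $v\neq0$. They propose it as a
complement to the dichotomy spectrum and compute it for H\'enon and Lorenz
systems. In \cite{BH5} they use its dependence on $x$ to chart phase space. In
this theory growth rates select the subspaces which have to be examined, but
they do not restrict the angles. For linear systems there can be no such
restriction: a rotation by $\varphi\in[0,\frac\pi2]$, multiplied by
$\e^\lambda$, has $(\lambda_n,\alpha_n)=(\lambda,\varphi)$.

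This leaves open what the angular spectrum says about chaos in the nonlinear
system. We give two answers.
\begin{itemize}
\item[-] There is a positive function $\Theta$, determined by bounds for the
 maps, with the following property. For Lebesgue almost every $x$ whose
 trajectory stays in a given compact set, \emph{every} solution of
 \eqref{vari} that grows at a rate $\lambda>0$ turns at a rate of at least
 $\Theta(\lambda)$ (Theorem \ref{thmA}). Thus a typical trajectory has nothing
 that resembles a real unstable eigenvalue.
\item[-] For analytic and Gevrey maps, almost every such trajectory with
 largest Lyapunov exponent $\lambda_{\max}(x)>0$ satisfies
 \begin{equation}\label{law}
  \max\Sigma_1(x)\ \ge\ \exp\big(-C_*/\lambda_{\max}(x)\big)
 \end{equation}
 (Theorem \ref{thmB}). In each Gevrey class of order greater than one, only
 the constant $C_*$ can be improved (Theorem \ref{thmC}).
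\end{itemize}

The geometric reason is familiar: a curve which is stretched in a bounded
region has to fold. Two obstacles separate this observation from a statement
about almost all points. First, the folds may occupy a very small part of the
curve, and this is the origin of the exponential in \eqref{law}. Second, a
solution which grows at a rate below $\lambda_{\max}(x)$ starts in an
exceptional direction. This direction depends on the whole future of $x$, so
that Fubini's theorem on a smooth family of curves gives no information about
it.

We know of no earlier lower bound for angular averages in terms of Lyapunov
exponents. The relation between stretching and curvature of material lines has
been studied in fluid mixing; see \cite{Th}. For classes of surface
diffeomorphisms, orbits with nonzero oriented rotation (torsion) are found in
\cite{BB}, and for conservative twist maps sets of positive measure of such
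orbits are found in \cite{FL}. Wang and Yao \cite{WY} exclude positive
exponents on sets of positive measure for strongly monotone autonomous
systems, where a cone prevents folding altogether. Closest in method is the
theory of Yomdin and Gromov \cite{Y,Gr} in the form developed by Burguet
\cite{Bu1,Bu2} and by Ben Ovadia and Burguet \cite{BOB}. For a single smooth
map, these authors pass from expansion on a set of positive volume to
invariant measures with positive entropy or with absolutely continuous
conditional measures on unstable disks. We adopt their idea of a tree of
charts with bounded distortion. Their results concern limit measures and do
not estimate rotation. Our estimates hold in finite time, for time dependent
maps, and for all tangent directions at once.

Section \ref{sec2} contains the assumptions, the main results and consequences
for the dichotomy spectrum and for volume preserving systems. In Section
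\ref{sec3} we follow the images of a line segment and prove \eqref{law}. The
main point is that a curve which keeps its direction needs very little
subdivision (Lemma \ref{straight}). In Section \ref{sec4} we pass to arbitrary
solutions by means of a reparametrization lemma which shrinks no direction
much more than necessary (Lemma \ref{repar}). Section \ref{sec5} shows that
\eqref{law} is sharp and discusses the assumptions.

\section{Basic definitions and main results}\label{sec2}
\subsection{Assumptions and the joint spectrum}
Let $U\subseteq\R^d$ be open, $K\subset U$ compact and
$F_n\in C^\infty(U,\R^d)$. We use the Euclidean norm and the induced norms of
multilinear maps, and $\vol$ denotes Lebesgue measure. Our standing assumption
is the following.
\begin{itemize}
\item[(S)] There are constants $M\ge2$ and $M_k$, $k\ge2$, such that for all
 $n\in\N_0$ and $x\in U$
 \[
  \|DF_n(x)\|\le M,\qquad \|DF_n(x)^{-1}\|\le M,\qquad \|D^kF_n(x)\|\le M_k .
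 \]
\end{itemize}
For the sharp estimate we add a Gevrey condition of order $\nu$.
\begin{itemize}
\item[(G)] There are $H,\nu\ge1$ with $M_k\le H^k(k!)^\nu$ for all $k\ge2$.
\end{itemize}
We call $U$, $K$ and these constants the \emph{data}. They do not change when
the initial time is shifted. A single analytic local diffeomorphism satisfies
(S) and (G) with $\nu=1$ near any compact set. This covers the H\'enon maps
and the time step maps of the Lorenz system in \cite{BH4,BH5}.

We write $F_{n,m}=F_{n-1}\circ\dots\circ F_m$. Let $K_n$ be the set of $x$
with $x_0,\dots,x_n\in K$, and let $K_\infty=\bigcap_nK_n$. For
$x\in K_\infty$ we put
$\lambda_{\max}(x)=\varlimsup_{n\to\infty}\frac1n\log\|DF_{n,0}(x)\|$.

\begin{definition}
The \textbf{joint spectrum} $\Sigma^{\rm J}(x)$ of $x\in K_\infty$ is the
closure of the set of all accumulation points of the sequences
$(\lambda_n(x,v),\alpha_n(x,v))_{n\in\N}$, $v\ne0$.
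\end{definition}

The projection of this compact set to the second coordinate is the outer
angular spectrum $\Sigma_1(x)$; see \cite[Lemma 2.6]{BH4}. At a fixed point of
an autonomous system, a real eigenvalue $\mu$ of the Jacobian contributes the
point $(\log|\mu|,0)$.

Choose $\delta_0\in(0,1]$ such that the closed $2\delta_0$-neighborhood of $K$
lies in $U$, and let $K'$ be the closed $\delta_0$-neighborhood of $K$.

\begin{lemma}\label{lip}
There is $a\ge\max(1,\log M)$ with the following property. Let $n\ge1$,
$x\in K_n$, $y\in\R^d$, and let $v,w$ be unit vectors with
$\delta:=\|x-y\|+\ang(v,w)\le\e^{-an}$. Then $y_0,\dots,y_n\in K'$, and the
solutions $v_j$ along $x$ and $w_j$ along $y$ satisfy
\[
 \|x_j-y_j\|+\ang(v_j,w_j)+\big|\log\|v_j\|-\log\|w_j\|\big|
 \le\delta_0\e^{an}\delta,\qquad 0\le j\le n .
\]
\end{lemma}
\begin{proof}
By (S), one step multiplies the left-hand side by at most a constant
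$\Lambda\ge1$ as long as $\|x_j-y_j\|\le\delta_0$. Take
$\e^a\ge\Lambda/\delta_0$ and use induction.
\end{proof}

\subsection{Main results}
\begin{theorem}[Growth forces rotation]\label{thmA}
Assume {\rm(S)}. For every $\lambda>0$ there are $\theta,C>0$, depending only
on $\lambda$ and the data, such that the sets
\[
 E_n=\{x\in K_n:\ \lambda_n(x,v)\ge\lambda\text{ and }\alpha_n(x,v)\le\theta
 \text{ for some }v\neq0\}
\]
satisfy
\begin{equation}\label{volest}
 \vol(E_n)\le C\e^{-\theta n},\qquad n\in\N .
\end{equation}
Moreover, there is a nondecreasing function $\Theta:(0,\infty)\to(0,\infty)$,
depending only on the data, such that for almost every $x\in K_\infty$
\begin{equation}\label{region}
 \Sigma^{\rm J}(x)\subseteq\{(\lambda,\vartheta):\ \lambda\le0\ \text{ or }\
 \vartheta\ge\Theta(\lambda)\}.
\end{equation}
\end{theorem}

\begin{theorem}[The exponential law]\label{thmB}
Assume {\rm(S)} and {\rm(G)}. Then there is $C_*>0$, depending only on the
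data, such that the following holds.
\begin{itemize}
\item[(i)] For every $v\ne0$ and almost every $x\in K_\infty$, each
 accumulation point $(\lambda,\vartheta)$ of $(\lambda_n(x,v),\alpha_n(x,v))$
 with $\lambda>0$ satisfies $\vartheta\ge\e^{-C_*/\lambda}$.
\item[(ii)] The inequality \eqref{law} holds for almost every $x\in K_\infty$
 with $\lambda_{\max}(x)>0$.
\end{itemize}
\end{theorem}
Part (i) applies to the averages which the forward algorithm of \cite{BH5}
computes from a random initial vector.

\begin{theorem}[Sharpness]\label{thmC}
Let $\nu>1$. There are a solid torus $K\subset\R^3$, a neighborhood $U$ of
$K$, a constant $C$ and three embeddings $U\to U$, which map $K$ into itself
and satisfy {\rm(S)} and {\rm(G)}, with the following property. For every
$q\in\N$ some periodic sequence of these three maps satisfies
\[
 \lambda_{\max}(x)=\frac{\log2}{2q+1},\qquad
 \Sigma_1(x)\subseteq[0,C2^{-q}]\qquad\text{for almost every }x\in K .
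\]
\end{theorem}
All these sequences have the same data, and they satisfy
$\max\Sigma_1\le\sqrt2\,C\exp(-c/\lambda_{\max})$ with $c=\frac12(\log2)^2$.

\subsection{Consequences}
\begin{corollary}\label{cor}
Assume {\rm(S)}. Then the following holds for almost every $x\in K_\infty$.
\begin{itemize}
\item[(i)] If $\Sigma_1(x)=\{0\}$, then $\lambda_{\max}(x)\le0$.
\item[(ii)] Let $[\sigma^-,\sigma^+]\subset(1,\infty)$ be an interval of the
 dichotomy spectrum of \eqref{vari}. Then
 $\varliminf_{n\to\infty}\alpha_n(x,v)\ge\Theta(\log\sigma^-)$ for all
 $v\neq0$ in the associated spectral bundle at time $0$.
\item[(iii)] If the $F_n$ are volume preserving diffeomorphisms of $U$, then
 $\Sigma^{\rm J}(x)$ contains no point $(\lambda,0)$ with $\lambda\neq0$.
\end{itemize}
\end{corollary}
\begin{proof}
We have $\lambda_{\max}(x)=\varlimsup\lambda_n(x,v)$ for one of the coordinate
vectors $v$, and the vectors in (ii) satisfy
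$\varliminf\lambda_n(x,v)\ge\log\sigma^-$. So \eqref{region} gives (i), (ii)
and the case $\lambda>0$ of (iii). In the situation of (iii), the sequence
$F_{n-1}^{-1},\dots,F_0^{-1}$, continued by the identity, satisfies (S) with
data independent of $n$. Apply \eqref{volest} to it and transport the result
by the volume preserving map $F_{n,0}^{-1}$. This gives \eqref{volest} with
$\lambda_n\le-\lambda$ in place of $\lambda_n\ge\lambda$. The Borel--Cantelli
lemma, used for all rational $\lambda>0$, completes the proof.
\end{proof}

\begin{remark}
In continuous time the angular average is the length of the path
$t\mapsto\operatorname{span}(v(t))$ in projective space, divided by the
elapsed time \cite{BH3,BH5}. This length is at least the sum of the angles
between samples of the path. Hence our lower bounds carry over to differential
equations whose time step maps satisfy (S), or (S) and (G).
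\end{remark}

\section{Growth and rotation along curves}\label{sec3}
In this section we estimate the part of a line segment that is stretched
without being turned. We treat two cases together. Either $r\ge2$ is an
integer and we put $\nu=1$, or (G) holds and we put $r=\infty$, $1/r=0$. In
both cases there is $H$ with $\|D^kF_n\|\le H^k(k!)^\nu$ for all integers
$1\le k\le r+1$. Unless stated otherwise, constants may depend on $r$ and on
the data.

\subsection{Norms and control functions}
For a smooth vector or matrix valued function $u$ on $[0,1]$ and
$0<\rho\le1$ let
\[
 |u|_0=\sup\|u\|,\qquad
 |u|_\rho=\sum_{k=0}^r\frac{\rho^k}{(k!)^\nu}\,|u^{(k)}|_0 .
\]
Leibniz' rule gives $|uw|_\rho\le|u|_\rho|w|_\rho$. For positive integers with
$k_1+\dots+k_i=k$ we have $i!\,k_1!\cdots k_i!\le k!$. Therefore Fa\`a di
Bruno's formula yields the pointwise estimate
\begin{equation}\label{faa}
 \frac{\|(G\circ u)^{(k)}\|}{(k!)^\nu}\le\sum_{i=1}^k
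 \frac{\|D^iG(u)\|}{(i!)^\nu}\sum_{k_1+\dots+k_i=k}\ \prod_{l=1}^i
 \frac{\|u^{(k_l)}\|}{(k_l!)^\nu}.
\end{equation}
We also use Gorny's inequality \cite{Go}, which extends to vector valued
functions by taking scalar products: for $0<k<m$,
\begin{equation}\label{gorny}
 |u^{(k)}|_0\le4\Big(\frac{\e^2m}{k}\Big)^k|u|_0^{1-k/m}
 \max\big(|u^{(m)}|_0,\ m!\,|u|_0\big)^{k/m}.
\end{equation}

\begin{lemma}\label{norms}
There are $c_0\in(0,\delta_0]$ and $c_1\in(0,1]$ such that the following
holds.
\begin{itemize}
\item[(i)] Let $x\in K'$, $f(u)=F_n(x+u)-F_n(x)$ and
 $R=\max(|u|_\rho,|w|_\rho)\le c_0$. Then
 \[
  |f(u)-f(w)-DF_n(x)(u-w)|_\rho\le c_0^{-1}R\,|u-w|_\rho .
 \]
 In particular, $|f(u)-f(w)|_\rho\le(M+1)|u-w|_\rho$.
\item[(ii)] If $0<\zeta\le1$, $|u|_1\le1$ and $|u|_0\le\zeta^2$, then
 $|u|_\rho\le8\zeta$ for $\rho=c_1\zeta^{1/r}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $G=DF_n(x+\cdot)-DF_n(x)$. For small $|u|_\rho$, \eqref{faa} gives
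\[
 |G\circ u|_\rho\le M_2|u|_0+\sum_{i\ge1}H^{i+1}(i+1)^\nu|u|_\rho^i
 \le C|u|_\rho .
\]
The expression to be estimated equals $\int_0^1G(w+\tau(u-w))\,d\tau\,(u-w)$.

(ii) For finite $r$, \eqref{gorny} with $m=r$ gives
$|u^{(k)}|_0\le C\zeta^{2-2k/r}$ for $k\le r$. Hence
$\rho^k|u^{(k)}|_0\le Cc_1^k\zeta$, and a small $c_1$ will do. For $r=\infty$
take $m=2k$. Since $(2k)!\le4^k(k!)^2$, we get
$|u^{(k)}|_0\le4\zeta(2^{\nu+1}\e^2)^k(k!)^\nu$, and we put
$c_1=2^{-\nu-2}\e^{-2}$.
\end{proof}

The next notion is a version of Burguet's bounded curves \cite{Bu2} in which
the scale varies along the curve.

\begin{definition}
Let $\gamma:I\to\R^d$ be a smooth curve on a compact interval with
$\gamma'\neq0$. A positive function $\kappa\in C^1(I)$ \textbf{controls}
$\gamma$ if at every point of $I$
\[
 |\kappa'|\le\kappa^2,\qquad\|\gamma'\|\le\kappa,\qquad
 \|\gamma^{(k)}\|\le(k!)^\nu\kappa^{k-1}\|\gamma'\|\quad(2\le k\le r).
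\]
\end{definition}
In this case $1/\kappa$ has Lipschitz constant $1$. Both $\log\|\gamma'\|$ and
the direction of $\gamma'$ change with speed at most $2^\nu\kappa$. If
$\gamma(I)\subset U$, then \eqref{faa} gives
$\|(F_n\circ\gamma)^{(k)}\|\le(k!)^\nu H(1+H)^{k-1}\kappa^{k-1}\|\gamma'\|$.
Hence
\begin{equation}\label{crude}
 MH(1+H)\,\kappa\quad\text{controls}\quad F_n\circ\gamma .
\end{equation}

\subsection{Curves which keep their direction}
Over $q$ steps, \eqref{crude} loses a factor $\e^{Cq}$. For curves which stay
almost parallel to a fixed line the loss is much smaller. We compare such a
curve with a one-dimensional system, to which the classical distortion
estimate by the sum of lengths applies.

\begin{lemma}\label{straight}
There are $a_1>0$, depending only on $M$, and $C\ge1$ with the following
property. Let $q\in\N$, let $\kappa$ control $\gamma_0$ on $I$, and let
$\int_I\kappa\ge1$. Suppose that for some unit vector $b$ the curves
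$\gamma_j=F_{m+j,m}\circ\gamma_0$ satisfy
\[
 \gamma_j(t)\in K',\qquad\ang(\gamma_j'(t),b)\le\e^{-a_1q}\qquad
 (t\in I,\ 0\le j\le q).
\]
Then $\gamma_q$ is controlled by $C\e^{a_1q/r}\kappa_*$, where
$\kappa_*=\kappa+\sum_{j=0}^q\|\gamma_j'\|$.
\end{lemma}
\begin{proof}
Put $\eta=\e^{-a_1q}$ and $\zeta=\sqrt{q\eta}$. We choose $a_1$ such that
\begin{equation}\label{choicea}
 192\,\zeta M^{2q}(M+2)^q\le1\qquad\text{for all }q\in\N .
\end{equation}
Fix $t_0\in I$ and let $\delta=c/\kappa_*(t_0)$, where
$c=\min(2^{-\nu-2},c_0/(48M))$. From $\int_I\kappa\ge1$ and the Lipschitz
bound for $1/\kappa$ we get $|I|\ge1/(2\kappa(t_0))$. So there is an interval
$J\subseteq I$ of length $\delta$ containing $t_0$. On $J$ we have
$\kappa\le2\kappa(t_0)$ and $\|\gamma_0'\|\le2\|\gamma_0'(t_0)\|$.

Let $u_j$ be the restriction of $\gamma_j-\gamma_j(t_0)$ to $J$,
reparametrized affinely over $[0,1]$. Then $u_{j+1}=f_j(u_j)$ with
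$f_j(u)=F_{m+j}(\gamma_j(t_0)+u)-\gamma_{j+1}(t_0)$. The numbers
$\ell_j=\delta\|\gamma_j'(t_0)\|$ satisfy
\[
 \sum_{j=0}^q\ell_j\le c,\qquad M^{-1}\le\frac{\ell_{j+1}}{\ell_j}\le M,\qquad
 |u_0|_1\le2\ell_0+2\ell_0\sum_{k\ge1}(2c)^{k-1}\le6\ell_0 .
\]

\emph{Step 1: A one-dimensional comparison system.} Let $\Pi$ and $\Pi^\perp$
be the orthogonal projectors onto $\operatorname{span}(b)$ and its orthogonal
complement. Define $g_0=\Pi u_0$ and $g_{j+1}=\Pi f_j(g_j)$. Since
$\|Df_j(0)b\|\le\ell_{j+1}/\ell_j+M\eta$, Lemma \ref{norms}(i) gives
\[
 \frac{|g_{j+1}|_1}{\ell_{j+1}}\le
 \big(1+M^2\eta+Mc_0^{-1}|g_j|_1\big)\frac{|g_j|_1}{\ell_j}
\]
as long as $|g_j|_1\le c_0$. We have $qM^2\eta+12Mc/c_0\le\frac12$, so
induction shows
\begin{equation}\label{gj}
 |g_j|_1\le12\ell_j,\qquad0\le j\le q .
\end{equation}

\emph{Step 2: The residuals are small.} Put $z_j=u_j-g_j$, $h_0=z_0$ and
$h_{j+1}=\Pi^\perp f_j(g_j)$. The angle condition and
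$|u_j'|_0\le2M^j\ell_0$ give $|\Pi^\perp u_j|_0\le2\eta M^j\ell_0$. Moreover,
\[
 z_{j+1}=\Pi^\perp u_{j+1}+\Pi\big(f_j(u_j)-f_j(g_j)\big),\qquad
 h_{j+1}=\Pi^\perp u_{j+1}-\Pi^\perp\big(f_j(u_j)-f_j(g_j)\big).
\]
By induction, $|z_j|_0$ and $|h_j|_0$ are at most $2(j+1)\eta M^j\ell_0$. This
bound is below $\ell_j$ by \eqref{choicea}, so $u_j$ and $g_j$ stay in the
ball of radius $c_0$, on which $f_j$ has Lipschitz constant $M$. Put
$\ell_*=24M^q\ell_0$. Then $|h_j|_0\le\zeta^2\ell_*$, while \eqref{gj} and
Lemma \ref{norms}(i) give $|h_j|_1\le\ell_*$. Lemma \ref{norms}(ii) yields
\[
 |h_j|_\rho\le8\zeta\ell_*,\qquad\rho=c_1\zeta^{1/r}.
\]

\emph{Step 3: Return to the curve.} We have
$z_{j+1}=f_j(u_j)-f_j(g_j)+h_{j+1}$. Another induction, using Lemma
\ref{norms}(i) and \eqref{choicea}, gives
\[
 |z_j|_\rho\le8\zeta\ell_*(M+2)^j\le\ell_j,\qquad
 |u_j|_\rho\le13\ell_j\le c_0 .
\]
Let $Q=13/(c\rho^2)$. For $2\le k\le r$ and $j\le q$ we conclude that
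\[
 \|\gamma_j^{(k)}(t_0)\|\le13(k!)^\nu\rho^{-k}\delta^{1-k}\|\gamma_j'(t_0)\|
 \le(k!)^\nu\big(Q\kappa_*(t_0)\big)^{k-1}\|\gamma_j'(t_0)\| .
\]
This holds for every $t_0\in I$. The case $k=2$ shows
$|\kappa_*'|\le2^\nu Q\kappa_*^2$. Hence $2^\nu Q\kappa_*$, and every larger
multiple of $\kappa_*$, controls $\gamma_q$. Finally,
$\rho^{-2}\le c_1^{-2}\e^{a_1q/r}$.
\end{proof}

\subsection{A measure estimate on segments}
\begin{proposition}\label{segment}
Assume {\rm(S)}. For every $\lambda>0$ there are $\theta,C>0$, depending only
on $\lambda$ and the data, such that for all $x\in\R^d$, $0<\|v\|\le1$ and
$n\in\N$ the set
\[
 \mathcal E=\{t\in[0,1]:\ x+tv\in K_n,\ \|DF_{n,0}(x+tv)v\|\ge\e^{\lambda n},\
 \alpha_n(x+tv,v)\le\theta\}
\]
has measure at most $C\e^{-\theta n}$. Under {\rm(G)} one can take
$\theta=\e^{-C_*/\lambda}$, where $C_*$ depends only on the data.
\end{proposition}
\begin{proof}
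We may assume $\lambda\le\log M$, since otherwise $\mathcal E$ is empty. Take
$r=\infty$ under (G), and otherwise an integer $r\ge\max(2,3a_1/\lambda)$. Let
$q\in\N$ be a parameter and $\gamma_j(t)=F_{j,0}(x+tv)$.

\emph{Step 1: Pieces and cells.} A \emph{piece of generation $i$} is a compact
interval $I\subseteq[0,1]$ on which $\gamma_{iq}$ is defined, together with a
function $\kappa$ that controls $\gamma_{iq}$ on $I$ and satisfies
$q\le\int_I\kappa\le2q$. Since $|(\log\kappa)'|\le\kappa$, we have
\begin{equation}\label{kappamax}
 \|\gamma_{iq}'\|\le\kappa\le\e^{2q}\min_I\kappa\le\e^{4q}/|I|
 \qquad\text{on }I .
\end{equation}
The \emph{window} of the piece is the time interval $[iq,(i+1)q]$. Put
\[
 \eta_1=\frac{\e^{-a_1q}}{4q},\qquad\xi=\frac1{\lceil\e^{a_2q}\rceil},
\]
and cut $I$ into $1/\xi$ \emph{cells} of equal length. A point $t\in I$
\emph{survives} if $\gamma_j(t)\in K$ throughout the window. It is
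\emph{quiet} if, in addition, the $q$ angles
$\ang(\gamma_{j-1}'(t),\gamma_j'(t))$ in the window have sum at most $\eta_1$.

On a cell, position and direction of $\gamma_{iq}$ together vary by at most
$(1+2^\nu)\e^{4q}\xi$. By Lemma \ref{lip}, \eqref{crude} and \eqref{kappamax}
we can therefore fix $a_2$, independently of $q$, such that every cell with a
surviving point has two properties.
\begin{itemize}
\item[(a)] For each $j$ in the window, $\gamma_j$ maps the cell into $K'$, and
 any two of its tangents on the cell form an angle of at most $\eta_1$.
\item[(b)] The constant $q/(\xi|I|)$ controls $\gamma_{(i+1)q}$ on the cell.
 With this control function the cell is a piece of generation $i+1$.
\end{itemize}

\emph{Step 2: A tree of pieces.} The root is $[0,1]$ with $\kappa\equiv q$.
Call a piece of generation $i$ \emph{broken} if one of its cells contains no
quiet point. Call it \emph{straight} if it is not broken and $q$ does not
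divide $i+1$. If a piece is not straight, its children are its cells with a
surviving point.

Now let $I$ be straight. By (a), the tangent at each $t\in I$ stays within the
angle $3\eta_1$ of its initial direction during the window. The same holds for
every straight ancestor. Going back from $I$ by at most $q-1$ generations, all
of them straight, we reach the root or a piece that was created as a cell. On
that piece the tangents differ by at most $\eta_1$. Consequently all tangents
on $I$ during its window lie within the angle $(1+3q)\eta_1\le\e^{-a_1q}$ of
one unit vector $b$, and Lemma \ref{straight} applies.

Each function $b^\top\gamma_j$ is monotone on $I$, so
$\int_I\|\gamma_j'\|\le2\operatorname{diam}K'$. The control function given by
Lemma \ref{straight} thus has an integral between $q$ and $Cq\e^{a_1q/r}$. We
cut $I$ into at most $C\e^{a_1q/r}$ intervals on which its integral lies in
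$[q,2q]$. These are the children of $I$.

Let $n\ge q$ and $k=\lfloor n/q\rfloor\ge n/(2q)$. The pieces of generation
$k$ cover $\mathcal E$. Denote by $\beta(I)$ the number of broken ancestors of
$I$.

\emph{Step 3: Pieces with $\beta(I)\le k/q$.} Such a piece of generation $k$
has at most $2k/q$ ancestors which are not straight. Hence the number of these
pieces is at most
\[
 2^k\big(C\e^{a_1q/r}\big)^k\xi^{-2k/q}\le
 \exp\Big(\Big(\frac{a_1}r+\frac{C_1}q\Big)n\Big),
\]
with $C_1\ge1$ independent of $q$. We now fix $q=\lceil3C_1/\lambda\rceil$, so
that this number is at most $\e^{2\lambda n/3}$. By \eqref{kappamax}, a piece
of generation $k$ that meets $\mathcal E$ has length at most
$\e^{4q}M^q\e^{-\lambda n}$. The total contribution is at most
$\e^{4q}M^q\e^{-\lambda n/3}$.

\emph{Step 4: Pieces with $\beta(I)>k/q$.} Let $\beta'(I)$ count the broken
ancestors whose child on the way to $I$ is a cell without quiet points. Every
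broken piece has at least one such cell. Thus, by induction over the
generations,
\[
 \sum_{I\text{ of generation }k}|I|\,(1-\xi/2)^{-\beta(I)}\,2^{-\beta'(I)}\le1.
\]
If $I$ meets $\mathcal E$, then $\beta'(I)\eta_1\le\theta n$. For
$\theta=\xi\eta_1/(8q^2)$, the pieces with $\beta(I)>k/q$ that meet
$\mathcal E$ therefore have total length at most
\[
 \exp\Big(-\frac{\xi k}{2q}+\frac{\theta n}{\eta_1}\Big)\le
 \exp\Big(-\frac{\xi n}{8q^2}\Big)\le\e^{-\theta n}.
\]
Since $\theta\le1/q\le\lambda/3$, the estimate follows; the cases $n<q$ are
absorbed by $C$. Under (G) the constants $a_1,a_2,C_1$ do not depend on
$\lambda$. Then $\theta\ge\e^{-C_2q}\ge\e^{-C_*/\lambda}$ with constants
depending only on the data. The estimate remains true when $\theta$ is
decreased.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $\|v\|=1$ and let $\lambda'>0$ be rational. Apply Proposition
\ref{segment} and the Borel--Cantelli lemma on all lines parallel to $v$, and
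then Fubini's theorem. For almost every $x\in K_\infty$, only finitely many
$n$ satisfy both $\lambda_n(x,v)\ge\lambda'$ and
$\alpha_n(x,v)\le\e^{-C_*/\lambda'}$. An accumulation point
$(\lambda,\vartheta)$ with $\lambda>0$ and $\vartheta<\e^{-C_*/\lambda}$ would
contradict this for some rational $\lambda'<\lambda$. This proves (i). For
(ii), apply (i) to the coordinate vectors. One of them has an accumulation
point $(\lambda_{\max}(x),\vartheta)$, and $\vartheta\in\Sigma_1(x)$. \qed

\section{From curves to arbitrary solutions}\label{sec4}
We now allow $v$ to depend on $x$. We cover the set $E_n$ by $d$-dimensional
charts whose images stay small under the dynamics. If the charts are cut no
more than necessary, then at many times their images are long in the direction
of any growing solution. At those times Proposition \ref{segment} applies on
lines in that direction.

\subsection{A reparametrization lemma}
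Let $B_\rho\subset\R^d$ be the closed ball of radius $\rho$ about $0$, and
$B=B_1$. Given $N\in\N$, put $r=2dN+2$. For smooth $g:B\to\R^d$ we write
\[
 [g]=\max_{1\le k\le r}\sup_B\|D^kg\|,\qquad\wt(g)=\sup_B|\det Dg|,
\]
and call $\wt(g)$ the \emph{weight} of $g$. The following lemma is of
Yomdin--Gromov type \cite{Y,Gr}. Its additional feature is the bound
\eqref{inverse}, which holds for every direction. Choosing coordinates by
means of a maximal minor follows Nagel, Stein and Wainger \cite{NSW}.

\begin{lemma}\label{repar}
Let $C_d=3(20d)^d$, $N\in\N$ and $\omega>0$. For all sufficiently large $L$
and every $g$ with $[g]\le L$ there is a finite family of embeddings
$\phi:B\to B$ such that the sets $\phi(B_{1/2})$ cover $B_{1/2}$ and
$[\phi]\le1$, $[g\circ\phi]\le1$. The family consists of two parts.
\begin{itemize}
\item[(i)] The \textbf{regular} maps have total weight at most $C_d$ and
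 satisfy
 \begin{equation}\label{inverse}
  \|D\phi(z)^{-1}w\|\le L^{1/N}\max\big(\|w\|,\|Dg(\phi(z))w\|\big),\qquad
  z\in B,\ w\in\R^d .
 \end{equation}
\item[(ii)] The \textbf{singular} maps have total weight at most $\omega$ and
 are of the form $\phi(z)=t+z/L$.
\end{itemize}
\end{lemma}
\begin{proof}
Constants in this proof depend only on $d,N,\omega$. Let
$G(t)=(t,g(t))\in\R^{2d}$, and let $\Delta$ be the vector of all $d\times d$
minors of $DG$, with the maximum norm $|\Delta|$. Then $|\Delta|\ge1$ and
$\|D^{r-1}\Delta\|\le CL^d$. For $h=L^{-1/(2N)}$ we have $L^dh^{r-1}\to0$ as
$L\to\infty$.

Cover $B_{1/2}$ by balls $Q$ of radius $h$ with centers in $B_{1/2}$ and
bounded total volume. Let $2Q\subset B$ be the doubled ball and
$m_Q=\max_{2Q}|\Delta|$. After rescaling $2Q$ to unit size, $\Delta$ differs
from its Taylor polynomial of degree $r-2$ by $o(1)$ in the $C^{r-1}$ norm.
Since all norms on these polynomials are equivalent,
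\begin{equation}\label{markov}
 \|D^k\Delta\|\le Ch^{-k}m_Q\quad\text{on }2Q,\qquad k\le r-1 .
\end{equation}
Polynomial maps $T$ of degree at most $r$ with $\max_B|T|=1$ form a compact
set, and their zero sets are null sets. Hence the volume of
$\{|T|\le\delta\}\cap B$ tends to $0$ with $\delta$, uniformly in $T$. We can
therefore fix $\delta>0$ such that, for large $L$, the union $Z$ of the sets
$\{t\in2Q:|\Delta(t)|\le2\delta m_Q\}$ satisfies
$\vol(Z)\le\omega\vol(B_{1/4})$.

Call $t\in B_{1/2}$ regular if $t\in Q$ and $|\Delta(t)|\ge\delta m_Q$ for some
$Q$, and singular otherwise. By \eqref{markov}, the ball of radius $1/L$ about
a singular point lies in $Z$ when $L$ is large. Take a maximal
$1/(2L)$-separated set of singular points $t$ and the maps $z\mapsto t+z/L$.
Their images of $B_{1/2}$ cover the singular points. Their images of $B_{1/4}$
lie in $Z$ and do not overlap. This proves (ii).

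Let $t\in Q$ be regular. Choose a minor $\Delta_*$ of maximal modulus at $t$,
and let $G_*$ consist of the corresponding $d$ components of $G$. By
\eqref{markov} there is a constant $c\in(0,1]$ such that
$|\Delta-\Delta(t)|\le\frac12|\Delta(t)|$ on the ball $V$ of radius $ch$ about
$t$. By Cramer's rule, each nonzero entry of $W=DG\,(DG_*)^{-1}$ is, up to
sign, a minor divided by $\Delta_*$. So the entries are bounded by $3$ on $V$,
and
\[
 \|(DG_*)^{-1}\|\le\|W\|\le5d,\qquad\|D^kW\|\le Ch^{-k}\quad(k\le r-1).
\]
Let $\rho=ch/(10d)$. For $z\in B$, the solution of
$\dot y=\rho\,DG_*(y)^{-1}z$, $y(0)=t$ stays in $V$ up to time $1$. Put
$\phi_t(z)=y(1)$. Then
\[
 G_*(\phi_t(z))=G_*(t)+\rho z,\qquad D(G\circ\phi_t)=\rho\,W\circ\phi_t .
\]
Thus $\phi_t$ is an embedding, and repeated differentiation of the second
identity gives $[G\circ\phi_t]\le Ch\le1$. The first identity gives
$(D\phi_t)^{-1}=\rho^{-1}DG_*\circ\phi_t$. This implies \eqref{inverse} for
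large $L$. It also shows that $|\det D\phi_t|=\rho^d/|\Delta_*\circ\phi_t|$
varies by a factor of at most $3$.

Let $\varepsilon=1/(20d)$. Choose a maximal family of regular points for which
the sets $\phi_t(B_\varepsilon)$ are disjoint. It is finite, because the
volumes of these sets are bounded below. Its total weight is at most
$3\vol(B)/\vol(B_\varepsilon)=C_d$. For any regular $t'$, the set
$\phi_{t'}(B_\varepsilon)$ meets one of the chosen sets
$\phi_t(B_\varepsilon)$. So there is a path from $t$ to $t'$ whose image under
$G$ has length at most $10d\rho\varepsilon=\rho/2$. This path stays in $V$,
and its image under $G_*$ stays within $\rho/2$ of $G_*(t)$. Lifts of paths
under the local diffeomorphism $G_*|_V$ are unique. Hence
$t'\in\phi_t(B_{1/2})$.
\end{proof}

\subsection{Charts and their successors}
It suffices to prove \eqref{volest} for $\lambda\le1$. With $a$ from Lemma
\ref{lip} we fix
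\begin{equation}\label{constants}
 N=\lceil200a/\lambda\rceil,\qquad\omega=\big(8(C_d+2)\big)^{-N^2}.
\end{equation}
Then we take a large integer $p$, depending only on $\lambda$ and the data,
and put
\[
 P=Np,\qquad L=\e^{2ap},\qquad\eta=L^{-2N}=\e^{-4aP}.
\]
The chain rule and induction on $k$ give $\|D^kF_{m+j,m}\|\le C(k)M^{kj}$.
Consequently
\begin{equation}\label{compose}
 [F_{m+j,m}\circ\Psi]\le CM^j[\Psi]\qquad\text{if }[\Psi]\le M^{-j}
\end{equation}
and the composition is defined. Here $C$ does not depend on $m$ and $j$.

\begin{definition}
A \textbf{chart at time $m$} is an embedding $\psi:B\to U$ such that
$\Psi=F_{m,0}\circ\psi$ is defined and $[\Psi]\le1/L$. For a unit vector $b$,
the \textbf{test set} $T(\psi,b)$ consists of all $s\in B_{1/2}$ with the
following two properties.
\begin{itemize}
\item[(i)] The point $y=\Psi(s)$ satisfies $F_{m+j,m}(y)\in K$ for
 $0\le j\le P$.
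\item[(ii)] There is $w$ with $\|w\|\le L^2$ such that the vectors
 $u_j=DF_{m+j,m}(y)D\Psi(s)w$ satisfy
 \[
  \|u_0\|=1,\qquad\max_{0\le j\le P}\ang(u_j,b)\le\eta,\qquad
  \max_{0\le j\le P}\|u_j\|\ge\e^{\lambda P/4}.
 \]
\end{itemize}
\end{definition}

A chart $\psi$ at time $m$ has three kinds of successors $\psi\circ\phi$.
Suppose first that $\Psi(B)$ contains a point whose trajectory stays in $K$
from time $m$ to time $m+p$. By Lemma \ref{lip}, the map
$g=L\,F_{m+p,m}\circ\Psi$ is defined, and by \eqref{compose} it satisfies
$[g]\le CM^p\le L$. Lemma \ref{repar} then yields charts $\psi\circ\phi$ at
time $m+p$, the \emph{regular} and the \emph{singular successors}. If there is
no such point, there are no successors of these two kinds.

Next, given $b$, take a maximal $\eta/2$-separated set of points
$s\in T(\psi,b)$ and the maps $\phi(z)=s+\eta z$. The sets $\phi(B_{1/2})$
cover $T(\psi,b)$. By Lemma \ref{lip} and \eqref{compose}, the maps
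$\psi\circ\phi$ are charts at time $m+P$. We call them \emph{test successors}.

\begin{lemma}\label{test}
If $p$ is large, then for all $m$, $\psi$ and $b$ the maps $\phi$ which define
the test successors have total weight at most $\omega$.
\end{lemma}
\begin{proof}
Let $T^+$ be the set of points of $B_{1/2}$ at distance less than $\eta$ from
$T(\psi,b)$. By the separation, the total weight is at most $\vol(T^+)$ times
a constant depending on $d$. So it suffices to show that $\vol(T^+)\to0$ as
$p\to\infty$, uniformly in $m,\psi,b$.

Let $\omega'>0$, and let $\Pi^\perp$ project orthogonally onto $b^\perp$.
Apply Lemma \ref{repar} to $g=L^N\Pi^\perp\Psi$, with $L^N$ and $\omega'$ in
place of $L$ and $\omega$. We denote the resulting maps by $\chi$. The
singular ones cover a volume of at most $\omega'\vol(B)$, and the regular ones
have total weight at most $C_d$. It therefore remains to show that
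\[
 Z=\{z\in B_{1/2}:\ \chi(z)\in T^+\}
\]
has volume $o(1)$, uniformly for regular $\chi$.

Let $f=b^\top\Psi\circ\chi$, so that $\|Df\|,\|D^2f\|\le1$. For $z\in Z$
choose $s\in T(\psi,b)$ within $\eta$ of $\chi(z)$, with associated $y$, $w$
and $u_j$. After a change of the sign of $w$ we have $\|u_0-b\|\le\eta$, hence
\[
 \|D\Psi(\chi(z))w-b\|\le\eta+\eta L\le L^{-N}.
\]
Thus $\|Dg(\chi(z))w\|\le1$, and \eqref{inverse} gives
$\|D\chi(z)^{-1}w\|\le L^3$. Since $Df(z)D\chi(z)^{-1}w\ge\frac12$, some
partial derivative satisfies $|\partial_if(z)|\ge3L^{-4}$. Let $Z_i$ be the
set of $z\in Z$ for which this holds with the index $i$.

Cut each line parallel to the $i$th axis into segments of length $L^{-4}$, and
consider a segment that meets $Z_i$. On it $\partial_if$ has one sign and
varies by a factor of at most $2$. So $f$ maps it monotonically onto an
interval $J$ with $L^{-8}\le|J|\le1$.

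Put $y^*=\Pi^\perp\Psi(\chi(0))$. Let $z\in Z_i$ lie on the segment, and let
$\hat y=y^*+f(z)b$. From $[g\circ\chi]\le1$ we get
$\|\hat y-\Psi(\chi(z))\|\le L^{-N}$, and therefore
\[
 \|\hat y-y\|+\ang(b,u_0)\le2L^{-N}=2\e^{-2aP}.
\]
By Lemma \ref{lip}, the trajectory starting in $\hat y$ at time $m$ stays in
$K'$ for $P$ steps. The vectors $\hat u_j=DF_{m+j,m}(\hat y)b$ stay within the
angle $3\e^{-aP}$ of $b$. Furthermore,
$\|\hat u_j\|\ge\frac12\e^{\lambda P/4}$ for some $j$ with
$\lambda P/(4a)\le j\le P$. By \eqref{constants} we have
$L^8\le\e^{0.08\lambda P}$, so for this $j$
\[
 |J|\,\|\hat u_j\|\ge\e^{\lambda j/8}.
\]
We apply Proposition \ref{segment} to the segment $y^*+Jb$, with initial time
$m$, with $K'$ in place of $K$ and with $\lambda/8$ in place of $\lambda$. Let
$\theta_0,C_0$ be its constants; they do not depend on $p$. For large $p$ we
have $6\e^{-aP}\le\theta_0$. So the values $f(z)$ considered above fill a
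fraction of $J$ of at most
\[
 \sum_{j\ge\lambda P/(4a)}C_0\e^{-\theta_0j}=o(1).
\]
The set $Z_i$ fills at most twice this fraction of the segment. Fubini's
theorem gives $\vol(Z_i)=o(1)$ for each $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Fix $p$ so large that the preceding constructions apply and
$1/L\le\delta_0$. Choose a finite set $\mathcal N$ of unit vectors which is
$\eta/4$-dense with respect to $\ang$. Then choose $\theta>0$ with
\begin{equation}\label{choicetheta}
 \theta\le\frac{\lambda\eta}{64aP},\qquad(\#\mathcal N)^{4\theta p/\eta}\le2 .
\end{equation}
Let $n\ge P$. For $x\in E_n$ let $v$ be a unit vector as in the definition of
$E_n$, and put $S_j=\log\|v_j\|$.

\emph{Step 1: Coding the directions.} We define $b_k\in\mathcal N$ for
$0\le k\le n/p$. If $k\ge1$ and $\ang(v_{kp},b_{k-1})\le\eta/2$, we keep
$b_k=b_{k-1}$. Otherwise we choose $b_k$ with $\ang(v_{kp},b_k)\le\eta/4$.
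Between two choices the solution turns by more than $\eta/4$, so there are at
most $1+4\theta n/\eta$ choices. By \eqref{choicetheta}, at most
$\#\mathcal N\cdot4^{n/p}$ different codes $(b_k)$ occur. We fix one code and
consider the points $x\in E_n$ which have it.

\emph{Step 2: A tree of charts.} The roots are finitely many charts
$z\mapsto x'+z/L$ at time $0$, with $x'\in K$, whose images of $B_{1/2}$ cover
$K$. The children of a chart at time $kp\le n-P$ are its regular and singular
successors and its test successors for $b=b_k$. Charts at times greater than
$n-P$ are terminal.

For each $x$ we select a branch along which $x=\psi(s)$ with $s\in B_{1/2}$.
If $s\in T(\psi,b_k)$, we pass to a test successor. Otherwise we pass to a
regular or singular one, which is possible since $x\in K_n$. The branch ends
at a time in $(n-P,n]$. Let $\ell$ be the number of its singular and test
steps. We claim that
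\begin{equation}\label{many}
 \ell\ge\frac n{N^2p}-2 .
\end{equation}

\emph{Step 3: Proof of \eqref{many}.} For the chart $\psi$ of the branch at
time $m$ put
\[
 Y_m=\log\big(\|D\psi(s)^{-1}v\|/L\big).
\]
Then $Y_0=0$, and $[\Psi]\le1/L$ gives $Y_m\ge S_m$. In a regular step,
\eqref{inverse} and \eqref{constants} yield
\begin{equation}\label{regstep}
 Y_{m+p}\le\max(Y_m,S_{m+p})+\frac{\lambda p}{100}.
\end{equation}
A singular step increases $Y$ by $2ap$, and a test step increases it by $4aP$.
Interpolate $Y$ linearly between the times of the branch. Since
$S_{m+p}\le S_m+ap$, its slope never exceeds $4a$.

Consider the windows $[iP,(i+1)P]$ with $0\le iP<n$. Call such a window
\emph{plain} if $(i+2)P\le n$, if no singular or test step overlaps its
interior, and if the angles $\ang(v_{j-1},v_j)$, $iP<j\le(i+2)P$, have sum at
most $\eta/2$. At most $2+2\ell+4\theta n/\eta$ windows are not plain.

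In a plain window the branch makes $N$ regular steps. Let $m=kp$ be the start
of one of them. As long as $Y_m>S_m+ap$, \eqref{regstep} gives
$Y_{m+p}\le Y_m+\lambda p/100$. Suppose that $m$ is the first start in the
window with $Y_m\le S_m+ap$. Then $w=D\psi(s)^{-1}v/\|v_m\|$ satisfies
$\|w\|\le L\e^{ap}\le L^2$. Moreover, $x_j\in K$ and $\ang(v_j,b_k)\le\eta$
for $m\le j\le m+P$. The step is not a test step, so $s\notin T(\psi,b_k)$.
Hence the growth condition in the definition of the test set fails:
\[
 S_j<S_m+\frac{\lambda P}4\le Y_m+\frac{\lambda P}4,\qquad m\le j\le m+P .
\]
By \eqref{regstep}, $Y$ increases over the whole window by at most
$\lambda P/4+\lambda P/100\le\lambda P/2$.

At the end of the branch we have $Y\ge S\ge\lambda n-aP$. Adding the
increments over all windows gives
\[
 \lambda n-aP\le\frac{\lambda n}2+4aP\Big(2+2\ell+\frac{4\theta n}\eta\Big).
\]
With \eqref{choicetheta} we obtain $\ell\ge\lambda n/(32aP)-2$, which implies
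\eqref{many}.

\emph{Step 4: Summing the weights.} We have
$\wt(\psi\circ\phi)\le\wt(\psi)\wt(\phi)$. Assign to each chart of the tree
the number $\wt(\psi)\omega^{-l}$, where $l$ counts the singular and test
steps leading to it. By Lemmas \ref{repar} and \ref{test}, the numbers of the
children of a chart sum to at most $C_d+2$ times the number of the chart. The
tree has depth at most $n/p$. Hence the terminal charts which satisfy
\eqref{many} have total weight at most $C(C_d+2)^{n/p}\omega^{n/(N^2p)}$, with
$C$ independent of $n$ and of the code. They cover all points of $E_n$ with
the given code, and $\vol(\psi(B))\le\wt(\psi)\vol(B)$. We sum over the codes
and insert \eqref{constants}:
\[
 \vol(E_n)\le C\,4^{n/p}(C_d+2)^{n/p}\omega^{n/(N^2p)}=C\,2^{-n/p}
 \le C\e^{-\theta n}.
\]
After enlarging $C$ to cover $n<P$, this is \eqref{volest}.

Finally, write $\theta(\lambda')\in(0,1]$ for the constant that belongs to
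$\lambda'$. By the Borel--Cantelli lemma, for almost every $x\in K_\infty$ and
all rational $\lambda'>0$, the set $\Sigma^{\rm J}(x)$ avoids the open set
$\{(\lambda,\vartheta):\lambda>\lambda',\ \vartheta<\theta(\lambda')\}$. So
\eqref{region} holds with
$\Theta(\lambda)=\sup\{\theta(\lambda'):\lambda'\in\Q\cap(0,\lambda)\}$. \qed

\section{Sharpness and illustrative examples}\label{sec5}
\subsection{Proof of Theorem \ref{thmC}}
We modify Smale's solenoid. Its core curve is straight except for a short arc.
Each doubling is prepared during $2q$ steps, so that only an exponentially
small part of the mass reaches this arc. All functions below are chosen in the
Gevrey class of order $\nu>1$. This class contains cutoff functions and is
closed under composition and inversion.

\emph{The circle maps.} Let $\T=\R/\Z$ and $E(t)=2t$. Let $\Gamma$ be an
orientation preserving diffeomorphism of $\T$ with $\Gamma(t)=2t$ for
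$|t|\le0.1$, whose only other fixed point is $\frac12$. This point attracts
$\T\setminus\{0\}$, and
\begin{equation}\label{tail}
 \big|\{s\in\T:\ \Gamma^q(s)\notin[0.4,0.6]\}\big|\le C2^{-q}.
\end{equation}
Let $\Gamma_2$ be the diffeomorphism with $E\Gamma_2=\Gamma E$ and
$\Gamma_2(0)=0$. It agrees with $\Gamma$ for $|t|\le0.05$. So
$R=\Gamma^{-1}\Gamma_2$ is the identity outside $I_0=[0.05,0.95]$. Choose a
diffeomorphism $\tilde\Gamma$ which equals $\Gamma$ on $I_0$ and is the
identity outside $I_1=[0.01,0.99]$. Since $\Gamma(I_0)\subset I_0$, we have
$\tilde\Gamma^jR\tilde\Gamma^{-j}=\Gamma^jR\Gamma^{-j}$ for $j\ge0$. Composing
these identities for $j=1,\dots,q$ gives
$(\tilde\Gamma R)^q\tilde\Gamma^{-q}=\Gamma_2^q\Gamma^{-q}$, and thus
\begin{equation}\label{return}
 E\,(\tilde\Gamma R)^q\,\tilde\Gamma^{-q}=\Gamma^qE\,\Gamma^{-q}.
\end{equation}

\emph{The embeddings.} Let $c:\T\to\R^2\times\{0\}$ be an embedded regular
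curve which is a straight segment on $I_1$. Let $\mathbf n(t)$ be its unit
normal in the plane and $\mathbf k=(0,0,1)^\top$. For small $\varepsilon$, the
map
\[
 (t,y)\mapsto c(t)+\varepsilon\big(y_1\mathbf n(t)+y_2\mathbf k\big),\qquad
 \|y\|\le3,
\]
defines coordinates on a solid torus. Let $K=\{\|y\|\le1\}$ and
$U=\{\|y\|<2\}$. Choose $\varphi:\T\to\R^2$ with $\|\varphi\|=\frac12$ and
$\varphi(t+\frac12)=-\varphi(t)$, which is constant on $[0.2,0.3]$. Define
\[
 G_1(t,y)=(\tilde\Gamma^{-1}(t),\mu y),\quad
 G_2(t,y)=(\tilde\Gamma R(t),\mu y),\quad
 G_3(t,y)=(2t,\mu y+\varphi(t)).
\]
Here $0<\mu\le\frac18$ is at most half the minimal derivative of the three
circle maps. The maps $G_i$ are embeddings, leave $K$ and $U$ forward
invariant and satisfy (S) and (G). One period of the sequence $F_n$ consists
of $q$ steps $G_1$, then $q$ steps $G_2$, and finally one step $G_3$.

\emph{Growth and rotation.} Write $x_j=(t_j,y_j)$ and $s=\Gamma^{-q}(t_0)$. By
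\eqref{return}, $t_{i(2q+1)}=\Gamma^q(2^is)$. Call a step \emph{exceptional}
if it applies $G_3$ and the new value of $t$ lies outside $[0.4,0.6]$. By
\eqref{tail} and Birkhoff's theorem for $E$, exceptional steps have frequency
at most $C2^{-q}$ for almost every $x\in K$. In every other step the Jacobian
is diagonal in the coordinates $(t,y)$. Moreover, in such a step either
$t_{j+1}=t_j$ or both points lie in $I_1$, so that
$\mathbf n(t_{j+1})=\mathbf n(t_j)$.

Let $(\dot t_j,\dot y_j)$ be the coordinates of a solution $v_j$ of
\eqref{vari}. If $\dot t_0=0$, then $v_j$ is parallel to a fixed linear
combination of $\mathbf n(t_j)$ and $\mathbf k$. It decays, and it turns only
in exceptional steps. If $\dot t_0\ne0$, the slopes $z_j=\dot y_j/\dot t_j$
satisfy $\|z_{j+1}\|\le\frac12\|z_j\|$ in steps which are not exceptional and
$\|z_{j+1}\|\le\frac12\|z_j\|+C$ in exceptional ones. So they are bounded, and
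the upper time average of $\|z_j\|$ is at most $C2^{-q}$. Since
$\ang(v_j,c'(t_j))\le C\|z_j\|$, we obtain in both cases
\[
 \varlimsup_{n\to\infty}\alpha_n(x,v)\le C2^{-q},
\]
with $C$ independent of $q$. Finally, \eqref{return} shows that $\dot t$ is
multiplied by $2^i$ over $i$ periods, up to a factor which is bounded above
and below uniformly in $i$. Hence $\lambda_{\max}(x)=\log2/(2q+1)$. \qed

\subsection{The role of the assumptions}
\begin{example}
Boundedness and uniform invertibility cannot be omitted. The map $F(x)=2x$ has
$\Sigma_1=\{0\}$ and exponent $\log2$, but its nonzero trajectories are
unbounded. The logistic map $F(x)=4x(1-x)$ on $[0,1]$ has exponent $\log2$
almost everywhere, and all angles vanish since $d=1$. It folds at its critical
point without turning any line.
\end{example}

\begin{example}
The null set cannot be omitted. On an affine Smale horseshoe all Jacobians are
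diagonal and uniformly hyperbolic. So $\Sigma_1(x)=\{0\}$ and
$\lambda_{\max}(x)>0$ at each of its points. The exceptional set may therefore
carry positive topological entropy.
\end{example}

\begin{example}
Under (S) there is no analogous bound for the growth of areas in terms of the
rotation of planes. Take the map $(t,y)\mapsto(2t,0.9y)$ of a planar annulus
and its product with a contraction of $\R$. The horizontal planes in $\R^3$
never turn, yet their areas grow at the rate $\log1.8$ along every trajectory.
\end{example}

Two quantitative questions remain open. For the exceptional directions of
slower growth, Theorem \ref{thmA} gives a positive bound, but we do not know
whether $\Theta(\lambda)=\e^{-C/\lambda}$ is admissible under (G). Further,
the systems in Theorem \ref{thmC} are periodic in time and not analytic. We do
not know whether \eqref{law} can be improved for autonomous analytic maps.

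\end{document}
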